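\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ev}{ev}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbf F}
\newcommand{\Ff}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rb}{\overline R}
\newcommand{\bmu}{{\boldsymbol\mu}}

\begin{document}
\title[Inclusion of subspaces]{Inclusion of subspaces and powers of the oppositeness module}
\author{Claude}
\date{Autonomous unpublished manuscript}

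\begin{abstract}
We consider the inclusion matrix of $r$-subspaces in $s$-subspaces of $\F_q^n$, where $q=p^t$. Hamada's formula gives its $p$-rank when $r=1$ or $s=n-1$. We extend the formula to every $r$, up to an exponentially small relative error: for fixed $q$ and $r$, the rank is $(1+O(\theta^{n-s}))\tr\Gamma^t$ as $n-s\to\infty$, where $\theta<1$ and $\Gamma$ is an explicit integer matrix. It follows that the rank has a threshold at $s=n/2$, with a limit law of random matrix type. For $r=2$ and $s=n-2$ we find the exact rank over every prime field.
\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^t$ be a prime power and let $1\le r\le s\le n$. The \emph{inclusion matrix} $W_{r,s}(q)$ has rows indexed by the $r$-subspaces of $\F_q^n$ and columns indexed by the $s$-subspaces, an entry being $1$ if the first subspace lies in the second and $0$ otherwise. It represents a homomorphism of permutation modules for $\GL_n(q)$, and its columns span one of the projective geometric codes \cite{BI,AD}. Throughout, $c=n-s$.

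The rank of $W_{r,s}(q)$ was found by Kantor \cite{Kantor} in characteristic zero and by Frumkin and Yakir \cite{FY} in every characteristic other than $p$. The $p$-rank was found by Hamada \cite{Hamada} in 1968 for $r=1$, and hence by duality for $c=1$. For $r=1$ the submodule structure \cite{BaS} and the Smith normal form \cite{CSX} are also known. For $r,c\ge2$ the $p$-rank is a long-standing open problem; see \cite{PX}, and \cite{McC} for work on binary ranks. Its first instance, $r=c=2$, is singled out as unsolved by Sin in \cite{Sin}.

The closest results concern other relations between subspaces. The $p$-rank for nonzero intersection is computed in \cite{Sin04}. For oppositeness, it is shown in \cite{Sin} that the image of the incidence map is a simple module, and that the rank over $\F_q$ is the $t$-th power of the rank over $\F_p$.

We show that this simple module also governs inclusion. If it is viewed as a space of functions on $r$-subspaces, then products of $c$ of its elements span all but an exponentially small part of the column space of $W_{r,s}(q)$. This leads to a formula of Hamada type for all $q$ and $r$, with relative error exponentially small in $c$, uniformly in $n$ (Theorem~\ref{main}). We deduce that the $t$-th power rule holds asymptotically for inclusion when $c/n$ stays below and away from $1/2$ (Theorem~\ref{below}), and we determine the transition to almost full rank at $c=n/2$ (Theorem~\ref{threshold}). The same constructions settle the case $r=c=2$ exactly for all $n$ and all primes $q$ (Theorem~\ref{exact}). We do not obtain an exact formula for general parameters. In particular, for $r=c=2$ and $t>1$ our answer is only asymptotic in $n$.

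\section{Inclusion of subspaces}

Let $k$ be an algebraic closure of $\F_p$, and let $\Ff$ be the algebra of $k$-valued functions of an $n\times r$ matrix $X$ over $\F_q$. For a row vector $v\in\F_q^n$, let $f_v$ be the characteristic function of the condition $vX=0$. Let $I_1$ be the span of the $f_v$, and let $I_c=I_1^c$ be the span of their $c$-fold products. Since $f_0=1$, we have $I_c\subseteq I_{c+1}$.

\begin{lemma}
$\rank_pW_{r,s}(q)=\dim I_c$.
\end{lemma}
\begin{proof}
The space $I_c$ is spanned by the functions $f_S$, $\dim S\ge s$, which indicate that the column space of $X$ lies in $S$. Nonzero Gaussian binomial coefficients are $1$ modulo $p$. Therefore $f_{S'}$ is the sum of the $f_S$ over the $s$-subspaces $S\subseteq S'$. For the same reason, the value of $f_S$ at a subspace of dimension less than $r$ is the sum of its values at the $r$-subspaces containing it. So restriction to $r$-subspaces maps $I_c$ isomorphically onto the column space.
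\end{proof}

Put $\phi(z)=1+z+\dots+z^{p-1}$ and $\phi(z)^n=\sum_jd_jz^j$. For dominant weights $\lambda,\mu$ of $\GL_r$, define
\begin{equation}\label{Gamma}
\Gamma_{\lambda\mu}=\int_{U(r)}s_\lambda(h^{-p})\,s_\mu(h)\prod_{j=1}^r\phi(h_j)^n\,dh .
\end{equation}
Here $s_\lambda$ is the Schur function, the $h_j$ are the eigenvalues of $h$, and $dh$ is normalized Haar measure. Equivalently, one multiplies the integrand by $\prod_{j<l}(1-h_j/h_l)$ and takes the constant term. Let $\Pp_c$ be the set of partitions with at most $r$ parts, each at most $c$, and let
\[
\Gamma_c=(\Gamma_{\lambda\mu})_{\lambda,\mu\in\Pp_c}.
\]
This matrix depends on $p$ but not on $t$.

\begin{example}
For $r=1$ we have $\Gamma_c=(d_{p\lambda-\mu})_{0\le\lambda,\mu\le c}$, and Hamada's formula says that $\dim I_c=\tr\Gamma_c^t$.
\end{example}

\begin{example}
For any $r$, the diagonal entry at $(c,\dots,c)$ is the Toeplitz determinant
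\[
\Omega_c=\det\bigl(d_{c(p-1)+j-l}\bigr)_{1\le j,l\le r}.
\]
\end{example}

From now on $r\ge2$. We shall bound $I_c$ from above and below using representations of $\SL_r$, acting on the columns of $X$.

\section{Some lemmas on the Steinberg module}

Let $H=\SL_r(k)$, with natural module $E$, Weyl modules $\Delta(\lambda)$ and induced modules $\nabla(\lambda)$. A superscript $(1)$ denotes the Frobenius twist. Let $\St=\nabla((p-1)\rho)$, where $\rho=(r-1,\dots,1,0)$. A module is \emph{good} if it has a filtration with factors $\nabla(\lambda)$. We use the following facts \cite[II.3.18--19, II.4.13--21]{Jantzen}.
\begin{enumerate}
\item[(G1)] Good modules are closed under direct summands, extensions, cokernels of injections and tensor products.
\item[(G2)] If $M$ is good, then $H^1(H,M)=0$ and $\dim M^H=\int_{SU(r)}\Ch M$.
\item[(G3)] $\St$ is simple and self-dual, and $\St\otimes\nabla(\lambda)^{(1)}\cong\nabla((p-1)\rho+p\lambda)$.
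\item[(G4)] The natural surjections $E^{\otimes a}\to S^aE$ and $\bigwedge^{\nu'}E\to\nabla(\nu)$ have good kernels, and likewise for $E^*$. Here $\bigwedge^{\nu'}E$ is the tensor product of the exterior powers given by the columns of $\nu$.
\end{enumerate}
The maps in (G4) are projections onto the top factor of a good filtration.

Let $R=S(E^{\oplus n})$ be the polynomial ring in the entries $x_{ij}$ of an $n\times r$ matrix, and let $\Rb=R/(x_{ij}^p)$. The character of $\Rb$ is $\prod_j\phi(h_j)^n$. Numerical subscripts denote homogeneous components.

Call $M$ \emph{$\St$-good} if $\St\otimes M$ is good (cf.\ \cite{Andersen}). Call a surjection \emph{admissible} if its source and kernel are $\St$-good.

\begin{lemma}\label{stgood}
Good modules and their Frobenius twists are $\St$-good, and $\St$-good modules are closed under the operations in \textup{(G1)}. Composites and tensor products of admissible maps are admissible. The map $R\to\Rb$ is admissible.
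\end{lemma}
\begin{proof}
Since $\St$ is a summand of $\St\otimes\St^*\otimes\St$, the module $\St\otimes M\otimes M'$ is a summand of $(\St\otimes M)\otimes\St\otimes(\St\otimes M')$. This gives closure under tensor products. The rest of the first two assertions follows from (G1) and (G3). The Koszul resolution of $\Rb$ has the $\St$-good terms $(\bigwedge^jE^{\oplus n})^{(1)}\otimes R$. Starting at the left end and taking cokernels, we see that all images in it are $\St$-good.
\end{proof}

For any $H$-module $M$, define
\[
N(M)=\{g(\id)\mid g\in\Hom_H(\End\St,M)\}\subseteq M^H .
\]
This subspace is functorial in $M$.

\begin{lemma}\label{norm}
An admissible map $M\to M'$ sends $N(M)$ onto $N(M')$. If $M=\St\otimes M''$, then $N(M)=M^H$. Also $N(k)=0$.
\end{lemma}
\begin{proof}
If $K$ is $\St$-good, then $\Ext^1_H(\End\St,K)=H^1(H,\St\otimes\St\otimes K)=0$, which gives the first assertion. For $u\in(\St\otimes M'')^H$, take $g(a)=(a\otimes1)u$. Finally, $\Hom_H(\End\St,k)$ is spanned by the trace, and $p$ divides $\dim\St$.
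\end{proof}

Put $m=r(p-1)$. To a form $f$ of degree $m$ in $n$ variables, assign the coefficient of $(a_1\cdots a_r)^{p-1}$ in $f(Xa)$. Let $L\subseteq R_m$ be the image of this map. Write $X^{(p)}$ for the entrywise $p$-th power of a matrix.

\begin{lemma}\label{opp}
If $\ell_0,\dots,\ell_{t-1}\in L^c$, then the function $\prod_i\ell_i(X^{(p^i)})$ lies in $I_c$.
\end{lemma}
\begin{proof}
We may assume $c=1$. The map defining $L$ factors through the $m$-th truncated symmetric power, which is a simple $\SL_n(k)$-module with restricted highest weight \cite[Example 6.1]{Sin}. Let $Y$ consist of the first $r$ rows of $X$. The form $(u_1\cdots u_r)^{p-1}$ is sent to $(\det Y)^{p-1}$, since $\GL_r$ acts by $\det^{p-1}$ on the top truncated power in $r$ variables. By Steinberg's theorems, the twisted tensor product of $t$ copies of $L$ is simple for $\SL_n(q)$. It is the oppositeness module of \cite{Sin}, and its image in $\Ff$ is generated by $(\det Y)^{q-1}$. Now $1-(\det Y)^{q-1}$ is the sum of the $f_v$ over the one-dimensional spaces $\langle v\rangle$ supported on the first $r$ coordinates. So this generator lies in $I_1$.
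\end{proof}

The next lemma is the source of our lower bounds.

\begin{lemma}\label{key}
$N(R_{mc})\subseteq L^c$.
\end{lemma}
\begin{proof}
For a sequence $\mathbf i$ of $a$ row indices, define $\pi_{\mathbf i}:E^{\otimes a}\to R_a$ by
\[
e_{j_1}\otimes\dots\otimes e_{j_a}\mapsto x_{i_1j_1}\cdots x_{i_aj_a}.
\]
Let $\delta\in E^{\otimes m}$ be the sum of the basic tensors in which every $e_j$ occurs $p-1$ times. Then $L$ is spanned by the $\pi_{\mathbf i}(\delta)$.

As a linear form, $\delta$ is the projection of $(E^*)^{\otimes m}$ onto the top truncated power of $E^*$, a trivial module. By (G4) and Lemma~\ref{stgood}, applied to $E^*$, its kernel $K$ is $\St$-good. Thus $\Ext^1_H(\St,\St\otimes K)=0$, and the projection splits after tensoring with $\St$. Dualizing and iterating, we find that
\[
1\otimes\delta^{\otimes c}:\St\longrightarrow\St\otimes E^{\otimes mc}
\]
has a left inverse. We may regard this inverse as an $H$-map $\beta:E^{\otimes mc}\to\End\St$ with $\beta(\delta^{\otimes c})=\id$.

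The module $R_{mc}$ is a direct sum of tensor products of symmetric powers, each an admissible quotient of $E^{\otimes mc}$ under some $\pi_{\mathbf i}$. By Lemma~\ref{norm}, $N(R_{mc})$ is therefore spanned by elements
\[
\pi_{\mathbf i}(g(\id))=\pi_{\mathbf i}(g\beta(\delta^{\otimes c})),\qquad g\beta\in\End_H(E^{\otimes mc}).
\]
This endomorphism algebra is spanned by place permutations, in every characteristic \cite[Theorem 4.1]{DP}. A place permutation only changes $\mathbf i$, and $\pi_{\mathbf i}(\delta^{\otimes c})\in L^c$ for every $\mathbf i$.
\end{proof}

\section{Invariant functions and the rank of the inclusion map}

\begin{theorem}\label{main}
For each $q=p^t$ and $r$ there are constants $\theta<1$ and $c_0$ such that, whenever $s\ge r$ and $c=n-s\ge c_0$,
\[
\bigl|\rank_pW_{r,s}(q)-\tr\Gamma_c^t\bigr|\le\theta^{\,c}\,\rank_pW_{r,s}(q).
\]
\end{theorem}

We first embed $I_c$ in a space of $H^t$-invariants, and filter the ambient module. Lemma~\ref{key} will show that the invariants of certain factors all come from $I_c$, and an estimate will show that the other factors are small. Passing to an algebraic group through Lang's map is a familiar device \cite{BNP}, and the algebra we use comes from the finite group schemes in \cite{Drinfeld}. The estimate is in the spirit of Bryant's theorem that large symmetric powers are mostly projective \cite{Bryant}.

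\subsection*{A deformation of $\Ff$}
For $i\in\mathbb Z/t$, let $X_i$ be an $n\times r$ matrix and $\psi_i$ an $r\times r$ matrix of indeterminates. Set
\[
\A=k[X_i,\psi_i\mid i\in\mathbb Z/t]\big/\bigl(X_{i-1}^{(p)}-X_i\psi_i\bigr).
\]
With respect to degree in the $X_i$, the leading terms of the relations are the $p$-th powers of distinct variables. So $\A$ is free over $k[\psi]$ on the monomials in the $X_i$ with all exponents less than $p$. The substitution $\psi_i\mapsto1$, $X_i\mapsto X^{(p^i)}$ defines a map $\ev:\A\to\Ff$, which identifies $\A/(\psi_i-1)$ with $\Ff$.

The group $\GL_r(k)^t$ acts on $\A$ by
\[
X_i\mapsto X_ih_i,\qquad \psi_i\mapsto h_i^{-1}\psi_ih_{i-1}^{(p)}.
\]
Let $\chi=\prod_i(\det h_i)^{p-1}$, and let $\A_c$ be the subspace on which the center acts by $\chi^c$. It is spanned by the monomials whose degrees $a_i$ in $X_i$ and $e_i$ in $\psi_i$ satisfy
\begin{equation}\label{degrees}
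a_i-e_i+pe_{i+1}=mc\qquad(i\in\mathbb Z/t).
\end{equation}
In particular it is finite-dimensional, and $\A_c^{H^t}$ is the space of semi-invariants of weight $\chi^c$.

\begin{lemma}\label{lift}
The map $\ev$ is injective on $\A_c^{H^t}$, and $I_c\subseteq\ev(\A_c^{H^t})$.
\end{lemma}
\begin{proof}
By Lang's theorem, $\GL_r(k)^t$ is transitive on tuples of invertible matrices $\psi_i$. A semi-invariant killed by $\ev$ therefore vanishes when $\psi$ is specialized to any such tuple. By freeness it is zero.

For the second assertion we may take $c=1$. Consider first the algebra for $n=1$, and let $\mathbf x$ be the row of its $rt$ variables $x$. The relations can be written as $\mathbf xC=0$, where the square matrix $C$ is the block diagonal matrix of the $\psi_i$ minus a monomial matrix with entries $x^{p-1}$. Let $\Theta=\det C$, and let $\epsilon$ be the map setting $\mathbf x=0$. Then
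\[
\mathbf x\Theta=0,\qquad\epsilon(\Theta)=\prod_i\det\psi_i .
\]
For $h\in\GL_r(k)^t$, the element $\Theta'=\chi(h)^{-1}h\Theta$ has the same two properties. Hence $\epsilon(\Theta)\Theta=\Theta\Theta'=\epsilon(\Theta)\Theta'$, and $\Theta'=\Theta$ by freeness.

For general $n$ and $v\in\F_q^n$, substitute $v^{(p^i)}X_i$ for the $i$-th group of variables. This turns $\Theta$ into an element $\Theta_v\in\A_1^{H^t}$, and the two properties give $\ev\Theta_v=f_v$.
\end{proof}

\subsection*{A filtration}
Suppose we are given some disjoint sets of row indices, called \emph{blocks}, each declared to be of the first or second kind. Let $R_B$ and $\Rb_B$ be the rings in the variables of the block $B$, and let $R_*$ and $\Rb_*$ be those in the unused rows.

Put $D=(p-1)\binom r2$. The polynomials multilinear in $D$ given rows form a copy of $E^{\otimes D}$. This contains a copy of $\St$, generated by the highest weight vector $\bigotimes_{j<r}(e_1\wedge\dots\wedge e_j)^{\otimes(p-1)}$. If $B$ is of the first kind, let $M_B$ be the direct sum of these copies of $\St$ over the $D$-subsets of $B$. If $B$ is of the second kind, let $M_B$ be the span of the $r\times r$ minors with rows in $B$. In both cases $M_B$ is a good submodule of $R_B$ which injects into $\Rb_B$.

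For a set $J$ of blocks, put
\[
R^J=R_*\otimes\bigotimes_{B\in J}M_B\otimes\bigotimes_{B\notin J}R_B,\qquad
\Rb^J=\Rb_*\otimes\bigotimes_{B\in J}M_B\otimes\bigotimes_{B\notin J}\Rb_B/M_B .
\]
The $\Rb^J$ are the factors of a filtration of $\Rb$, and $R^J\to\Rb^J$ is admissible by Lemma~\ref{stgood}.

The entries of $\psi_i$ span $E^*\boxtimes E^{(1)}$, for the copies of $H$ numbered $i$ and $i-1$. The Cauchy filtration \cite[III.1.4]{ABW} of $k[\psi_i]$ has one factor $\nabla(-w_0\nu)\boxtimes\nabla(\nu)^{(1)}$, in degree $|\nu|$, for each partition $\nu$ with at most $r$ parts. The products of minors whose sizes are the column lengths of $\nu$ lie in the corresponding term of the filtration. They induce the natural surjection from $\bigwedge^{\nu'}E^*\boxtimes(\bigwedge^{\nu'}E)^{(1)}$ onto the factor.

Filter $\A$ by powers of the ideal generated by the entries of the $\psi_i$. The associated graded algebra is $\Rb^{\otimes t}\otimes k[\psi]$. Refine this filtration by the ones just described. For a dominant weight $\mu$ with $\mu_1\le c$, write $\hat\mu=(c-\mu_r,\dots,c-\mu_1)$, and write the partition attached to $\psi_i$ as $\hat\mu_i$. By (\ref{degrees}), the factors of $\A_c$ are the outer tensor products $G=G_0\boxtimes\dots\boxtimes G_{t-1}$, where
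\[
G_i=\nabla(\mu_i)\otimes\nabla(\hat\mu_{i+1})^{(1)}\otimes(\Rb^{J_i})_{a_i},\qquad a_i=p|\mu_{i+1}|-|\mu_i| .
\]
They are indexed by the tuples $\bmu=(\mu_i)$ and $(J_i)$. Comparison with (\ref{Gamma}) gives
\begin{equation}\label{euler}
\sum_{J_i}\int_{SU(r)}\Ch G_i=\Gamma_{\mu_{i+1}\mu_i}.
\end{equation}

Call $G$ a \emph{Steinberg factor} if every $J_i$ contains a block of the first kind. Then $G_i$ is the tensor product of $\St$ with an $\St$-good module. So $G_i$ is good and $N(G_i)=G_i^H$. Call $G$ \emph{regular} if, in addition, every $J_i$ contains at least $|\hat\mu_i|$ blocks of the second kind.

\begin{lemma}\label{sandwich}
$\displaystyle\sum_{G\text{ regular}}\dim G^{H^t}\le\dim I_c\le\sum_G\dim G^{H^t}$.
\end{lemma}
\begin{proof}
The upper bound follows from Lemma~\ref{lift}. For the lower bound, let $\iota:R_{mc}^{\boxtimes t}\to\A_c$ be the natural map. By Lemmas~\ref{opp}, \ref{key} and~\ref{lift}, $\ev$ embeds $\iota(N(R_{mc})^{\otimes t})$ in $I_c$. It suffices to show that the associated graded space of $\iota(N(R_{mc})^{\otimes t})$ contains $G^{H^t}$ for each regular $G$.

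Let $\widetilde G$ be the outer tensor product of the modules
\[
\widetilde G_i=\textstyle\bigwedge^{\hat\mu_i'}E^*\otimes\bigl(\bigwedge^{\hat\mu_{i+1}'}E\bigr)^{(1)}\otimes(R^{J_i})_{a_i}.
\]
Multiplying polynomials in the $X_i$ by minors of the $\psi_i$ gives a map $\alpha:\widetilde G\to\A_c$. It lands in the term of the filtration belonging to $G$, and it induces the tensor product of the admissible maps $\widetilde G_i\to G_i$. By Lemma~\ref{norm}, $\bigotimes_iN(\widetilde G_i)$ is carried onto $G^{H^t}$.

We claim that $\alpha$ factors through $\iota$. Assign to each column of $\hat\mu_i$ its own block of the second kind in $J_i$. For each such column, a basis vector of $\widetilde G$ specifies a minor of $\psi_i$ and an $r\times r$ submatrix $Y$ of $X_i$ in the assigned block. Let $Y'$ consist of the same rows of $X_{i-1}^{(p)}$. In the definition of $\alpha$, replace
\[
\det Y\cdot(\text{the minor of }\psi_i)\quad\text{by}\quad\det Y\cdot(\text{the same minor of }Y^{-1}Y').
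\]
The new expression is, up to sign, a maximal minor of $(Y\mid Y')$, so it is a polynomial. Since $Y^{-1}Y'$ transforms under $\GL_r(k)^t$ exactly as $\psi_i$ does, we obtain an equivariant map $\tilde\alpha:\widetilde G\to R_{mc}^{\boxtimes t}$. In $\A$ we have $(Y\mid Y')=Y(1\mid\psi_i)$, so $\iota\tilde\alpha=\alpha$, as claimed.

For an outer tensor product of modules $M_i$, the space $\bigotimes_iN(M_i)$ consists of the images of $\id^{\otimes t}$ under $H^t$-maps from $(\End\St)^{\boxtimes t}$. Hence $\tilde\alpha$ sends $\bigotimes_iN(\widetilde G_i)$ into $N(R_{mc})^{\otimes t}$, and the lemma follows.
\end{proof}

\subsection*{Estimates}
We take $c$ large. Implied constants, and the positive constant $\kappa$, which may change from line to line, depend only on $q$ and $r$. Let $c'=\min(c,n/2)$, and define $z\in(0,1]$ and $Q$ by
\begin{equation}\label{saddle}
n\,\frac{z\phi'(z)}{\phi(z)}=(p-1)c',\qquad Q=z^{-mc}\phi(z)^{rn}.
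\end{equation}
Then $nz\asymp c$. If $c\ge n/2$, then $z=1$ and $Q=p^{rn}$. Call a quantity \emph{negligible} if it is $O(e^{-\kappa c}Q^t)$.

We now fix the blocks. Each has $b=\lceil(D+r)/z\rceil$ rows, and there are $\lfloor n/(2b)\rfloor\asymp c$ of each kind.

\begin{lemma}\label{small}
The factors which are not Steinberg have negligible total dimension. There is $\varepsilon>0$ such that, for $c\le(\frac12+\varepsilon)n$, the same holds for the factors which are not regular and for those with $\bmu\notin\Pp_c^t$.
\end{lemma}
\begin{proof}
Extend a basis of each $M_B$ to a homogeneous basis of $\Rb_B$, and form the product basis of $\Rb^{\otimes t}$. Choose a basis vector at random, giving probability $z^a\phi(z)^{-rnt}$ to a vector of degree $a$. Let $J_i$ be the set of blocks $B$ for which its component in the $i$-th copy of $\Rb_B$ lies in $M_B$. The events $B\in J_i$ are independent. With $j=D$ or $j=r$, they have probability
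\[
\binom bjz^j\phi(z)^{-rb}\ge(bz/j)^je^{-prbz}\ge e^{-pr(D+r+1)}.
\]
By Chernoff's inequality there is a constant $0<\eta\le1$ such that, outside an event of probability $O(e^{-\kappa c})$, every $J_i$ contains at least $\eta c$ blocks of each kind.

A nonzero factor $G$ involves basis vectors of degree $a=tmc-(p-1)e$, where $e=\sum_i|\hat\mu_i|\le trc$. Each such vector has probability at least $Q^{-t}$. Over all factors, it is paired with $O(c^{tr^2})$ basis vectors coming from $k[\psi]$. So an event of probability $O(e^{-\kappa c})$ accounts for a negligible dimension. This proves the first assertion.

Let $\varepsilon=\eta/(4tr)$ and $c\le(\frac12+\varepsilon)n$, so that $c-c'\le2\varepsilon c$. The random degree $a$ is distributed as a sum of independent variables in $[0,p-1]$, with mean $tmc'\asymp c$. If $e>\eta c$, then $a\le tmc'-(p-1)\eta c/2$, and this again has probability $O(e^{-\kappa c})$. If $e\le\eta c$, then $\bmu\in\Pp_c^t$, and the factor is regular outside the first exceptional event.
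\end{proof}

\begin{lemma}\label{laplace}
Suppose $c\le n/2$. Then $\Omega_c\asymp c^{-r^2/2}Q$, and for $\lambda,\mu\in\Pp_c$ we have
\[
\Gamma_{\lambda\mu}=\beta_{\lambda\mu}\,\Omega_c\,z^{p|\hat\lambda|-|\hat\mu|}\dim\nabla(\hat\lambda)\dim\nabla(\hat\mu),
\]
where the $\beta_{\lambda\mu}$ are uniformly bounded. For fixed $\hat\lambda$ and $\hat\mu$, we have $\beta_{\lambda\mu}\to1$ as $c\to\infty$, uniformly in $n$.
\end{lemma}
\begin{proof}
Write $h_j=e^{\mathrm i\vartheta_j}$ and $u(\vartheta)=e^{-\mathrm i(p-1)c\vartheta}(\phi(ze^{\mathrm i\vartheta})/\phi(z))^n$. Only the part of $\prod_j\phi(h_j)^n$ of degree $p|\lambda|-|\mu|$ contributes to (\ref{Gamma}). Hence
\[
\Gamma_{\lambda\mu}=Qz^{p|\hat\lambda|-|\hat\mu|}\int s_{\hat\lambda}(h^p)s_{\hat\mu}(h^{-1})\prod_ju(\vartheta_j)\,dh,
\]
where $dh$ is a constant multiple of $\prod_{j<l}|h_j-h_l|^2\,d\vartheta$ on $[-\pi,\pi]^r$.

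The function $u$ is the characteristic function of a centered sum of independent bounded variables, with total variance $\sigma^2\asymp c$. So $u(\vartheta/\sigma)\to e^{-\vartheta^2/2}$ by the central limit theorem. Before centering, each variable takes the values $0$ and $1$ with probabilities at least $1/p$ and $z/p$. This gives $|u(\vartheta)|\le e^{-\kappa c\vartheta^2}$ on $[-\pi,\pi]$.

Divide the integral by $\dim\nabla(\hat\lambda)\dim\nabla(\hat\mu)$ and rescale the $\vartheta_j$ by $\sigma$. The result is $O(\sigma^{-r^2})$ uniformly. For fixed $\hat\lambda,\hat\mu$ it is asymptotic to $C_r\sigma^{-r^2}$ by dominated convergence, where $C_r>0$ depends only on $r$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Put $\tau(\bmu)=\prod_i\Gamma_{\mu_{i+1}\mu_i}$, so that $\tr\Gamma_c^t$ is the sum of $\tau$ over $\Pp_c^t$. Let $\tau^+(\bmu)\ge0$ be the sum of $\dim G^{H^t}$ over the Steinberg factors belonging to $\bmu$.

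For a Steinberg factor, $\dim G^{H^t}=\int\Ch G$ by (G2). For any factor, both numbers are at most $\dim G$ in absolute value. By (\ref{euler}) and Lemma~\ref{small},
\begin{equation}\label{positive}
\sum_\bmu|\tau(\bmu)-\tau^+(\bmu)|\quad\text{is negligible.}
\end{equation}
We claim that
\begin{equation}\label{claim}
\dim I_c-\sum_{\bmu\in\Pp_c^t}\tau^+(\bmu)\quad\text{is negligible.}
\end{equation}
For $c\le c_1=\lfloor(\frac12+\varepsilon)n\rfloor$ this follows from Lemmas~\ref{sandwich} and~\ref{small}.

Let $c>c_1$. Then $z=1$ for both $c$ and $c_1$, so they have the same blocks, the same $\tau^+$ and the same meaning of ``negligible''. We have $I_{c_1}\subseteq I_c$, and Lemma~\ref{sandwich} bounds $\dim I_c$ from above. So it suffices to show that the tuples having an entry greater than $c_1$ contribute negligibly to $\sum\tau^+$.

For such a tuple, choose $i$ so that $\lambda=\mu_{i+1}$ has the largest first entry. Then
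\[
G_i^H=\Hom_{\GL_r}\bigl(\Delta(\lambda)^{(1)},\nabla(\mu_i)\otimes\Rb^{J_i}\bigr)
\]
embeds in the $p\lambda$-weight space of $\nabla(\mu_i)\otimes\Rb^{J_i}$. Only weights of $\Rb$ with first coordinate at least $(p-1)\lambda_1>(p-1)(\frac12+\varepsilon)n$ contribute to that space. By Chernoff's inequality these make up a proportion $O(e^{-\kappa n})$ of $\Rb$. The number of tuples and the dimensions of the modules $\nabla$ are bounded by polynomials in $n$. This proves (\ref{claim}).

Thus $\dim I_c-\tr\Gamma_c^t$ is negligible, and it remains to prove that $\dim I_c\gg c^{-tr^2/2}Q^t$. For $c\le n/2$, keep only the tuple with all $\mu_i=(c,\dots,c)$ in (\ref{claim}), and use (\ref{positive}) and Lemma~\ref{laplace}. For $c>n/2$, use $I_{\lfloor n/2\rfloor}\subseteq I_c$. The value of $Q$ at $\lfloor n/2\rfloor$ is $\gg p^{rn}$, because there $z\gg1$ and $\phi(z)\ge pz^{(p-1)/2}$.
\qed

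\section{Dependence on the field and the dimension}

In this section $q$ and $r$ remain fixed. We first obtain an asymptotic analogue of the reduction to the prime field in \cite[\S5]{Sin}.

\begin{theorem}\label{below}
Let $0<\gamma<\frac12$. As $n\to\infty$, uniformly for $c\le\gamma n$,
\[
\rank_pW_{r,s}(q)\sim\bigl(\rank_pW_{r,s}(p)\bigr)^t .
\]
If also $c\to\infty$ then, with $z$ as in \textup{(\ref{saddle})},
\[
\rank_pW_{r,s}(q)\sim\left(\frac{\det(d_{c(p-1)+j-l})_{1\le j,l\le r}}{(1-z^{p-1})^{r^2}}\right)^{t}.
\]
\end{theorem}
\begin{proof}
Suppose $c\to\infty$. By Lemma~\ref{laplace},
\[
\tau(\bmu)=\Omega_c^t\prod_i\beta_{\mu_{i+1}\mu_i}\,z^{(p-1)|\hat\mu_i|}\bigl(\dim\nabla(\hat\mu_i)\bigr)^2 .
\]
Here $z$ is bounded away from $1$. The second formula follows from Theorem~\ref{main}, dominated convergence and Cauchy's identity
\[
\sum_\nu y^{|\nu|}(\dim\nabla(\nu))^2=(1-y)^{-r^2}.
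\]

It remains to prove the first formula for each fixed $c\ge1$. Factor out of $\A$ the entries of the $\psi_i$ and all products of two variables in the same row of the same $X_i$. On $\A_c$ the kernel has dimension $O(n^{tmc-1})$, by (\ref{degrees}). Let $P$ be the image of $L^c$ in the corresponding quotient of $R$. It is a direct sum, over the sets of $mc$ rows, of nonzero spaces of equal dimension. So $\dim P\asymp n^{mc}$.

Identify $I_c$ with a subspace of $\A_c$ by Lemma~\ref{lift}. Its image in the quotient contains $P^{\otimes t}$ by Lemma~\ref{opp}. Conversely, $\Theta_v$ reduces to $\pm\prod_i\prod_j(v^{(p^i)}X_i)_j^{p-1}$. For each $i$, the multilinear part of the inner product is a combination of elements $\pi_{\mathbf i}(\delta)$ of $L$. So the image equals $P^{\otimes t}$, and $\dim I_c\sim(\dim P)^t$. Since $P$ does not depend on $t$, the result follows.
\end{proof}

Near $c=n/2$ the behavior is different. Let $g$ be the centered normal density of variance $(p^2-1)/12$. On the set of real arrays $y=(y_{i,j})$, with $i\in\mathbb Z/t$ and $y_{i,1}\ge\dots\ge y_{i,r}$, put
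\[
\varpi(y)=\prod_{j=1}^r(q^j-1)\prod_{i\in\mathbb Z/t}\det\bigl(g(py_{i+1,j}-y_{i,l})\bigr)_{1\le j,l\le r}.
\]
For $t=1$ this is, up to scaling, the eigenvalue density of the Moshe--Neuberger--Shapiro random matrix ensemble with parameter $1/p$ \cite{MNS,LW}.

\begin{theorem}\label{threshold}
The function $\varpi$ is a probability density. If $n\to\infty$ and $c=n/2+x\sqrt n+o(\sqrt n)$, then
\[
\frac{\rank_pW_{r,s}(q)}{\binom nr_q}\longrightarrow\int_{\max_iy_{i,1}\le x}\varpi(y)\,dy .
\]
\end{theorem}
\begin{proof}
Let $\lambda_j=n/2+y_j\sqrt n$ and $\mu_j=n/2+y'_j\sqrt n$, with $y$ and $y'$ bounded. In (\ref{Gamma}), the contribution from outside the region $|\vartheta_j|\le1/p$ is exponentially smaller than $p^{rn}$. Inside it, we use Weyl's character and integration formulas. The Weyl denominators leave a continuous factor whose value at $\vartheta=0$ is $p^{-\binom r2}$. Rescaling by $\sqrt n$ as in Lemma~\ref{laplace} and integrating the product of the two numerators gives
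\[
\Gamma_{\lambda\mu}=p^{rn-\binom r2}n^{-r/2}\bigl(\det(g(py_j-y'_l))+o(1)\bigr),
\]
uniformly for bounded $y,y'$. Also $\binom nr_q\sim q^{rn-\binom r2}/\prod_j(q^j-1)$.

Place the mass $\tau^+(\bmu)/\binom nr_q$ at $(\bmu-n/2)/\sqrt n$, for each $\bmu\in\Pp_{n-r}^t$. By (\ref{positive}), these positive measures converge to $\varpi(y)\,dy$ against compactly supported continuous functions. In particular $\varpi\ge0$. Their total masses tend to $1$, by (\ref{claim}) applied to the identity matrix $W_{r,r}(q)$.

To compute $\int\varpi$, integrate over $\mathbb R^{rt}$, divide by $(r!)^t$ and expand the determinants. A cyclic product of $l$ factors $g$ has integral $1/(p^l-1)$, by a linear change of variables. So the product of determinants has integral
\[
\frac1{r!}\sum_{w\in S_r}\operatorname{sgn}(w)\prod_{C}\frac1{q^{|C|}-1}=\prod_{j=1}^r\frac1{q^j-1},
\]
where $C$ runs over the cycles of $w$. Indeed, both sides equal the $r$-th elementary symmetric function of $q^{-1},q^{-2},\dots$. Thus $\int\varpi=1$, no mass escapes, and the measures converge weakly. The theorem now follows from (\ref{claim}).
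\end{proof}

\section{Lines and subspaces of codimension two}

\begin{theorem}\label{exact}
For every prime $p$ and every $n\ge4$,
\[
\rank_pW_{2,n-2}(p)=1+d_{p-1}+d_{3p-3}+2w+\ell,
\]
where, with $d_j=0$ for $j<0$,
\begin{gather*}
w=\frac1p\binom{n+p-2}{p-1}\binom{n+p-3}{p-1},\\
\ell=d_{3p-3}d_{p-1}-2d_{3p-2}d_{p-2}+d_{3p-1}d_{p-3}.
\end{gather*}
\end{theorem}

In this section $r=2$, $t=1$, and the columns of $X$ are $x$ and $y$. The degree of a function is the degree of its reduced polynomial. The algebra $R^H$ is generated by the $2\times2$ minors, and $R^H_{2j}$ is the induced $\GL_n$-module of highest weight $(j,j)$ \cite{DP}. By Weyl's formula, $Z=R^H_{2p-2}$ has dimension $w$. It embeds in $\Ff$.

\begin{lemma}\label{Z}
\textup{(a)} A $\GL_2(p)$-invariant function of degree at most $2p-2$ which vanishes for $y=0$ lies in $Z$.

\textup{(b)} The functions $\det(BX)^{2p-2}$, where $B$ runs over the $2\times n$ matrices over $k$, span $Z$.
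\end{lemma}
\begin{proof}
(a) The monomials of such a function $f$ have positive degrees in $x$ and in $y$, both divisible by $p-1$. So $f$ has bidegree $(p-1,p-1)$. Let $\partial=\sum_ix_i\,\partial/\partial y_i$. Then $f(x,y+ax)=\sum_{j<p}a^j\partial^jf/j!$, so invariance forces $\partial f$ to vanish as a function. It has bidegree $(p,p-2)$, and a nonzero form of degree at most $p$ cannot vanish on all of $\F_p^n$. Hence $\partial f=0$. Thus $f$ has weight zero and is fixed by a root subgroup, so it is $H$-invariant.

(b) The polynomials $\det(BX)^j$ span the simple socle of $R^H_{2j}$. The module $R^H_{2p-4}$ is simple, because $(p-2,p-2)$ is a $p$-core and so is alone in its block of the Schur algebra \cite{DonkinBlocks}. By Steinberg's tensor product theorem, the socle for $j=2p-2$ is therefore spanned by the products $f(X)f'(X^{(p)})$ with $f\in R^H_{2p-4}$ and $f'\in R^H_2$. As functions these span $R^H_{2p-4}R^H_2=Z$.
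\end{proof}

\begin{lemma}\label{tilt}
We have $L\subseteq N(R_{2p-2})$, $\dim N(\Rb_{4p-4})=\ell$, and
\[
\dim(\Rb_{3p-3}\otimes E\otimes E^{(1)})^H\le d_{3p-3}.
\]
\end{lemma}
\begin{proof}
We recall the indecomposable tilting modules $T(a)$ for $\SL_2$ from \cite{DonkinTilt}. For $1\le j\le p$ and $1\le b<p$, the module $T(jp-1+b)$ has the two factors $\nabla(jp-1\pm b)$. For all other $a\le p^2+p-2$ we have $T(a)=\nabla(a)$. This range includes all $a\le4p-4$. The truncated powers of $E$ are the modules $\nabla(a)$ with $a<p$, so $\Rb$ is tilting.

In this range only $T(0)$ and $T(2p-2)$ have invariants, of dimension one in each case. We have $N(T(0))=0$. The module $T(2p-2)$ is a summand of $\End\St$, whose invariants are the scalars, so $N(T(2p-2))=T(2p-2)^H$. The symmetric tensors in $E^{\otimes(2p-2)}$ form the submodule generated by the highest weight vector. So $\delta$ lies in a summand $T(2p-2)$, which proves the first assertion.

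Next, $\dim N(\Rb_{4p-4})$ is the multiplicity of $T(2p-2)$ in $\Rb_{4p-4}$. This is the multiplicity of $\nabla(2p-2)$ minus that of $\nabla(2p)$. The weights $2p-2$, $2p$ and $2p+2$ have multiplicities $d_{3p-3}d_{p-1}$, $d_{3p-2}d_{p-2}$ and $d_{3p-1}d_{p-3}$, so the difference is $\ell$.

Finally, $E^{(1)}$ is a proper quotient of $\Delta(p)$. For $a\le3p-2$, the space $\Hom_H(\Delta(p),T(a))$ is nonzero only for $a=p$ and $a=3p-2$, when it has dimension one. For $a=p$ it is spanned by an injection, which does not factor through $E^{(1)}$. So the last dimension is at most the multiplicity of the highest weight $3p-2$ in $\Rb_{3p-3}\otimes E$, namely $d_{3p-3}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{exact}}
For the upper bound, we treat the subspace $LI_1\subseteq I_2$ and the quotient separately.

Lift $LI_1$ to $\A_2^H$ and filter by degree in $\psi$. The first quotient lies in $N(\Rb_{4p-4})$, since $L\subseteq N(R_{2p-2})$ and multiplication by an invariant is an $H$-map. The second lies in $(\Rb_{3p-3}\otimes E\otimes E^{(1)})^H$. What remains consists of invariant functions of degree at most $2p-2$ which vanish for $y=0$. By Lemmas~\ref{Z} and~\ref{tilt},
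\[
\dim LI_1\le\ell+d_{3p-3}+w .
\]

Now regard $f_v=(1-(vx)^{p-1})(1-(vy)^{p-1})$ as a polynomial in $v$. A monomial of degree $2p-2$ in $v$ with all exponents less than $p$ has as coefficient a multiple of some $\pi_{\mathbf i}(\delta)\in L$. The other monomials define functions of degree at most $p-1$ on $\F_p^n$.

So if $\xi$ is a linear form on $I_2/LI_1$, the function $(v,v')\mapsto\xi(f_vf_{v'})$ has degree at most $p-1$ in each argument. It is $\GL_2(p)$-invariant and determines $\xi$. Its restriction to $v'=0$ is a constant plus a form of degree $p-1$. Lemma~\ref{Z}(a) bounds the kernel of this restriction, and we get
\[
\dim I_2/LI_1\le1+d_{p-1}+w .
\]

For the lower bound, filter $I_2$ by degree. A function of degree at most $j$ has a \emph{symbol} in $\Rb_j$.

\emph{Degrees at most $2p-2$.} The restrictions of $I_1$ to $y=0$ span a space of dimension $1+d_{p-1}$. Since $\det(BX)^{p-1}\in L$, Lemma~\ref{Z}(b) gives $Z\subseteq I_2$, and $Z$ vanishes for $y=0$. These functions contribute $1+d_{p-1}+w$.

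\emph{Degree $3p-3$.} Let $f(u)=\prod_{i=1}^3(1-u_i^{p-1})$ and $f^\sharp=\sum_{a,b\in\F_p}f(ax+by)$. Then $1-f^\sharp$ indicates that the first three rows of $X$ have rank at most one. It is the sum, over the one-dimensional subspaces of $\F_p^3$, of the functions indicating that both columns of this submatrix lie in that subspace. So $f^\sharp\in I_2$.

The symbol of $f^\sharp$ is nonzero, since $(x_1x_2y_3)^{p-1}$ has coefficient $-1$. The operation $\sharp$ induces a $\GL_n(p)$-map from the truncated power of degree $3p-3$, a simple module, to $\Rb_{3p-3}$. Hence the symbols in this degree span a space of dimension at least $d_{3p-3}$.

\emph{Degree $4p-4$.} By Lemmas~\ref{stgood}--\ref{key}, the symbols include $N(\Rb_{4p-4})$, of dimension $\ell$. They also include $\sigma_A=\prod_{i,j}(AX)_{ij}^{p-1}$ for every $2\times n$ matrix $A$ over $\F_p$.

For an $n\times2$ matrix $C$ over $k$, substitute $X=CY$, with $Y$ a generic $2\times2$ matrix, and take the coefficient of $\prod_{i,j}Y_{ij}^{p-1}$. This is an $H$-map $\Rb_{4p-4}\to k$, so it kills $N(\Rb_{4p-4})$. It sends $\sigma_A$ to $\det(AC)^{2p-2}$. As $C$ varies, these functions of $A$ span a space of dimension $w$, by Lemma~\ref{Z}(b). So the symbols span a space of dimension at least $\ell+w$.

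The three contributions add up to the upper bound.
\qed

\begin{example}
For $n=4$ the formula reduces to $(p^2+1)(p^2+p+1)$, the number of lines of projective $3$-space, as it must. For lines and planes of projective $4$-space it gives $76$ when $p=2$ and $551$ when $p=3$. In the first of these cases $\tr\Gamma_2=71$, so the trace formula is not exact for $r\ge2$.
\end{example}

\begin{example}
For any fixed $q=p^t$, Theorems~\ref{below} and~\ref{exact} give
\[
\rank_pW_{2,n-2}(q)\sim(1+d_{p-1}+d_{3p-3}+2w+\ell)^t\qquad(n\to\infty).
\]
\end{example}

\end{document}
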